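\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\Hinf}{H_\infty}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\iso}{\xrightarrow{\sim}}

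\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{cons}[subsubsection]{Construction}
\numberwithin{equation}{subsection}

\begin{document}

\title{Transchromatic rigidity of Morava $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Hinf$-maps between the $K(h)$-localisations of Morava $E$-theories of height greater than $h$. The key step is an extension theorem for homomorphisms of formal groups whose height jumps. We also show that each of these localisations has infinitely many inequivalent $\Einf$-structures, which solves a problem of VanKoughnett.
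\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a prime $p$ and an integer $h\geq 1$. By a \textit{pair} $(k,\Gamma)$ we mean an algebraic extension $k$ of $\F_p$ together with a one-dimensional formal group $\Gamma$ over $k$ of finite height $n>h$. The Goerss--Hopkins--Miller theorem \cite{GH04} makes two assertions about the Morava $E$-theory $E(k,\Gamma)$. Its $\Einf$-structure is unique, and the $\Einf$-maps between $E$-theories of the same height are the morphisms of pairs. We study what happens to these assertions for the localisation
$$L(k,\Gamma):=L_{K(h)}E(k,\Gamma).$$
The role of the perfect field $k$ is now played by the imperfect ring $k[[u_h,\dots,u_{n-1}]][u_h^{-1}]$. The point carrying $\Gamma$ has been removed, and $L(k,\Gamma)$ has many ring automorphisms which do not come from $E(k,\Gamma)$. Our first theorem shows that the maps commuting with power operations are nevertheless the old ones, up to a Frobenius.

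\begin{theo}[Theorem \ref{main:t}]\label{i-main:t}
Each $L(k,\Gamma)$ has an $\Einf$-endomorphism $\Psi$ such that, for all pairs $(k,\Gamma)$ and $(k',\Gamma')$, the map
$$\Hom\big((k,\Gamma),(k',\Gamma')\big)\times \Z_{\geq 0}\to \Hom_{\Hinf}\big(L(k,\Gamma),L(k',\Gamma')\big),\qquad (g,j)\mapsto \Psi^j\circ L(g)$$
is bijective. If $\Gamma$ and $\Gamma'$ have different heights, there is not even a map of homotopy ring spectra $L(k,\Gamma)\to L(k',\Gamma')$.
\end{theo}

In particular, every $\Hinf$-map between these spectra lifts to an $\Einf$-map. The theorem thus lists the homotopy classes of maps of spectra which underlie $\Einf$-maps. We do not determine the space of $\Einf$-lifts of a given class. For equivalences we obtain the following statement.

\begin{coro}[Corollary \ref{aut:c}]\label{i-aut:c}
Every $\Hinf$-equivalence $L(k,\Gamma)\iso L(k',\Gamma')$ is the localisation of an $\Einf$-equivalence $E(k,\Gamma)\iso E(k',\Gamma')$, unique up to homotopy. For all $1\leq h<n$, the group of $\Hinf$-automorphisms of $L_{K(h)}E_n$ is the extended Morava stabiliser group of height $n$.
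\end{coro}

The spectra $L_{K(h)}E_n$ underlie Torii's comparison of adjacent heights \cite{Tor03} and Stapleton's character maps \cite{Sta13}. Modular descriptions of their coefficient rings are given in \cite{MPS15} and \cite{Van21}. We are not aware of an earlier determination of their structured self-maps.

\medskip

The other half of the Goerss--Hopkins--Miller theorem does not survive localisation. VanKoughnett proved with $K(1)$-local obstruction theory that $L_{K(1)}E_2$ has $\Einf$-structures which do not come from $E_2$, and he left open the analogous statement for $L_{K(n-1)}E_n$ \cite[§1]{Van21}. We prove it for all primes and all pairs of heights.

\begin{theo}[Theorem \ref{exotic:t}]\label{i-exotic:t}
The homotopy ring spectrum $L(k,\Gamma)$ underlies infinitely many $\Einf$-rings, no two of which are equivalent as $\Hinf$-rings.
\end{theo}

\subsection{Homomorphisms of formal groups}
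A ring map $L(k,\Gamma)\to L(k',\Gamma')$ yields an isomorphism of formal groups over the locus where the height is exactly $h$. To recover a morphism of pairs, we have to carry it across the divisor where the height jumps. This is done by the following result.

\begin{theo}[Theorem \ref{ext:t}]\label{i-ext:t}
Let $S$ be a normal noetherian domain of characteristic $p$ with fraction field $K$. If $F_1$ and $F_2$ are one-dimensional formal group laws over $S$ whose fibres all have finite height, then
$$\Hom_S(F_1,F_2)\otimes\Q=\Hom_K(F_1,F_2)\otimes \Q.$$
\end{theo}

For $p$-divisible groups, the corresponding statement holds integrally and is due to Tate \cite{Tat67} in mixed characteristic and to de Jong \cite{dJ98} in characteristic $p$. Their theorems do not apply directly, since a homomorphism of formal groups over $K$ is only defined on the connected part of the generic $p$-divisible group. Indeed, the integral version of Theorem \ref{i-ext:t} is false (Remark \ref{V:r}).

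\medskip

What we need is that an irreducible overconvergent $F$-isocrystal can be recovered from its piece of extreme slope. This principle was conjectured by Kedlaya and established by Tsuzuki \cite{Tsu23} and D'Addezio \cite{DAd23}. On the level of isocrystals, the core of Theorem \ref{i-ext:t} is an instance of its local form, treated in \cite[§4]{Tsu23}. We give a short proof of this instance, combining the rank estimate of those papers with the graph argument of \cite[Cor. 5.3.1]{DAd23}.

\subsection{Frobenius lifts}
The endomorphism $\Psi$ comes from Lurie's oriented deformation rings \cite{Lur18}. The $\Einf$-ring $L(k,\Gamma)$ classifies oriented deformations of a $p$-divisible group, and $\Psi$ multiplies the class of the connected--étale sequence by $p$. For $h=1$ and $n=2$, this is the quotient by the canonical subgroup. A second Frobenius lift, given by the power operations of Ando \cite{And95} and Rezk \cite{Rez09}, shows that an $\Hinf$-map is determined by its reduction modulo $(p,u_1,\dots,u_{h-1})$.

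\medskip

For Theorem \ref{i-exotic:t} we change the $p$-divisible group while keeping its connected part. This leaves the homotopy ring spectrum unchanged. The resulting $\Einf$-rings are distinguished by the order along $u_h=0$ of the determinant of $d\Psi/p$.

\subsection{The structure of the article}
Conventions and standard facts are collected in §\ref{nota:s}. Theorem \ref{i-ext:t} is proved in §\ref{ext:s}, which involves no homotopy theory. Theorem \ref{i-main:t} occupies §\ref{main:s}: we classify the possible reductions of a map in §\ref{red:ss}, construct $\Psi$ in §\ref{or:ss}, and conclude in §\ref{power:ss}. Corollary \ref{i-aut:c} and Theorem \ref{i-exotic:t} are the subject of §\ref{apps:s}.

\section{Notation}\label{nota:s}

\subsection{Formal groups and \texorpdfstring{$p$}{p}-divisible groups}
We put $q:=p^h$. Formal groups are commutative and one-dimensional. In characteristic $p$, the iterated relative Frobenius is written $\Fr^b:F\to F^{(p^b)}$. A formal group has \textit{exact height} $h$ if $[p]=V\circ \Fr^h$ for an isomorphism $V:F^{(q)}\iso F$. In that case $[p^j]=V_j\circ\Fr^{hj}$ for a unique isomorphism $V_j:F^{(q^j)}\iso F$. We use the following facts.

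\begin{itemize}
\item[(F1)] The scheme of isomorphisms between two formal groups of exact height $h$ is an inverse limit of finite étale covers of the base \cite[§5]{Goe08}. In particular, a first order deformation which still has exact height $h$ is constant, in a unique way.

\item[(F2)] Over a complete noetherian local ring, a homomorphism $\gamma$ of formal groups with non-zero special fibre has a finite flat kernel of $p$-power order. Any homomorphism killing this kernel factors through $\gamma$ \cite{Lub67}.

\item[(F3)] Let $S'\to S$ be a surjection of rings in which $p$ is nilpotent, with kernel $J$ of square zero. The isomorphism classes of lifts to $S'$ of a $p$-divisible group $G$ over $S$ form a non-empty torsor under $\Hom_S(\omega_G\otimes\omega_{G^\vee},J)$, compatibly with homomorphisms and base change \cite[Ch. V]{Mes72}, \cite[§4]{Ill85}.
\end{itemize}

Suppose in (F3) that $G$ is an extension of an étale group with Tate module $T$ by the connected $p$-divisible group $G^0$ of a formal group $F$. Write $T_S$ for the projective $S$-module attached to $T$. Then $\omega_G=\omega_F$ and there is an exact sequence $0\to\omega_{(G^0)^\vee}\to\omega_{G^\vee}\to T_S\to 0$. This gives the following refinement.

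\begin{itemize}
\item[(F4)] The lifts of $G$ which induce a given lift of $F$ form a non-empty torsor under the group $\Hom_S(\omega_F\otimes T_S,J)$.
\end{itemize}

\subsection{Ring spectra}\label{spectra:ss}
A morphism of pairs $g:(k,\Gamma)\to(k',\Gamma')$ consists of an embedding $\tau:k\to k'$ and an isomorphism $\tau^*\Gamma\iso\Gamma'$. We write $E=E(k,\Gamma)$ and $L=L(k,\Gamma)$, and we mark the objects attached to $(k',\Gamma')$ with a prime. The localisation of the $\Einf$-map $E\to E'$ induced by $g$ is denoted by $L(g)$.

\medskip

The ring $\pi_0E=W(k)[[u_1,\dots,u_{n-1}]]$ carries the universal deformation $F$ of $\Gamma$ \cite{LT66}. We choose coordinates such that $[p](x)\equiv u_ix^{p^i}$ modulo $(p,u_1,\dots,u_{i-1},x^{p^i+1})$ and we set
$$I:=(p,u_1,\dots,u_{h-1}),\qquad \calO:=\pi_0E/I=k[[u_h,\dots,u_{n-1}]],\qquad A:=\calO[u_h^{-1}].$$
Let $\frm$ be the maximal ideal of $\calO$, let $\ord$ be the $u_h$-adic valuation, and let $\sigma$ be the $q$-th power map. The ring $A$ is factorial and has the $p$-basis $u_h,\dots,u_{n-1}$. It is therefore formally smooth over $\F_p$, and $\Omega_A:=\Omega^1_{A/\F_p}$ is free of rank $n-h$. Over $A$, the formal group $F$ has exact height $h$.

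\medskip

The spectrum $L$ is even periodic and Landweber exact, with $\pi_0L=\pi_0E[u_h^{-1}]^\wedge_I$ \cite[Thm. 1.5.4]{Hov97}. A \textit{ring map} is a map of monoids in the homotopy category of spectra. An \textit{$\Hinf$-map} is a ring map which commutes up to homotopy with the extended power structure maps \cite{BMMS86}. Between even periodic Landweber exact spectra there are no non-zero phantom maps \cite[§2.1]{HS99}. Hence a ring map between two of them amounts to a homomorphism on $\pi_0$ together with an isomorphism of formal groups.

\begin{defi}
The \textit{reduction} of a ring map $L\to L'$ is the induced couple $(\rho,\alpha)$, where $\rho:A\to A'$ is a ring homomorphism and $\alpha:\rho^*F_A\iso F'_{A'}$. It is well defined because $I$ is the ideal of the locus where the formal group has height at least $h$.
\end{defi}

\section{Extending homomorphisms of formal groups}\label{ext:s}

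\subsection{Two lemmas on \texorpdfstring{$(\varphi,\nabla)$}{(phi,nabla)}-modules}
Let $\kappa$ be an algebraically closed field of characteristic $p$ and put $K_0:=W(\kappa)[1/p]$. Let $\calE$ be the fraction field of the $p$-adic completion of $W(\kappa)((t))$, let $\calR$ be the Robba ring over $K_0$, and let $\calE^\dagger$ be the field of bounded elements of $\calR$. We have $W(\kappa)[[t]]\subseteq\calE^\dagger\subseteq\calE$, and we use the Frobenius lift with $\varphi(t)=t^p$. Slopes of $\varphi$-modules over $\calE^\dagger$ are computed over $\calE$.

\medskip

The next estimate is \cite[Thm. 2.14]{Tsu23} and \cite[Lem. 4.2.7]{DAd23}, which extend arguments of \cite{dJ98} and \cite{Ked04}. We recall the proof.

\begin{lemm}\label{rank:l}
Let $M^\dagger$ be a $\varphi$-module over $\calE^\dagger$ whose largest slope $s$ has multiplicity $m$, and let $N$ be a $\varphi$-module over $\calE$ which is isoclinic of slope $s$. If there is an injective $\calE^\dagger$-linear map $M^\dagger\to N$ commuting with $\varphi$, then $m\leq\rk(N)$.
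\end{lemm}
\begin{proof}
Let $\widetilde{\calE}^\dagger\subseteq\widetilde{\calE}$ be the fields of generalised series of \cite[§2.2]{Tsu23}. Their residue field is algebraically closed, and the multiplication $\calE\otimes_{\calE^\dagger}\widetilde{\calE}^\dagger\to\widetilde{\calE}$ is injective. Hence
$$M^\dagger\otimes_{\calE^\dagger}\widetilde{\calE}^\dagger\to N\otimes_\calE\widetilde{\calE}$$
is injective. Adjoin a root $\pi$ of $p$ of sufficiently divisible degree, fixed by $\varphi$. By de Jong's reverse slope filtration (\cite[Prop. 5.5]{dJ98}, \cite[§2]{Tsu23}), the source then contains $m$ linearly independent solutions of $\varphi(v)=p^sv$. By the Dieudonné--Manin theorem, the solutions in the target form a $\Q_p(\pi)$-vector space of dimension $\rk(N)$.
\end{proof}

We write $\DD$ for the contravariant Dieudonné functor.

\begin{lemm}\label{irr:l}
Let $G$ be a $p$-divisible group over $\kappa[[t]]$ whose special fibre is connected of dimension one. Then the $(\varphi,\nabla)$-module $M^\dagger:=\DD(G)\otimes\calE^\dagger$ is irreducible.
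\end{lemm}
\begin{proof}
If $G$ has height $r$, the isocrystal $M_0:=\DD(G_\kappa)[1/p]$ has rank $r$ and slope $1/r$, so it is simple. By Dwork's trick \cite[§6]{dJ98}, there is an isomorphism of $(\varphi,\nabla)$-modules $M^\dagger\otimes\calR\simeq M_0\otimes_{K_0}\calR$, where $M_0$ is horizontal. The fraction field $\mathcal{K}$ of $\calR$ is a differential field with constants $K_0$. So if $P^\dagger\subseteq M^\dagger$ is a subobject, then $P^\dagger\otimes\mathcal{K}=P_0\otimes_{K_0}\mathcal{K}$ for a unique subspace $P_0\subseteq M_0$. This subspace is stable under $\varphi$, hence it is $0$ or $M_0$.
\end{proof}

\subsection{The extension theorem}

\begin{prop}\label{dvr:p}
Let $S$ be a discrete valuation ring of characteristic $p$ with fraction field $K$, and let $F_1,F_2$ be formal group laws over $S$ with special fibres of finite height. For every $f\in\Hom_K(F_1,F_2)$ there is an $r\geq0$ such that $[p^r]\circ f\in S[[x]]$.
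\end{prop}
\begin{proof}
Choose a local embedding of $S$ in $\kappa[[t]]$, with $\kappa$ algebraically closed. Since $K\cap\kappa[[t]]=S$, we may assume $S=\kappa[[t]]$. We may also assume $f\neq0$. Then $f$ is an isogeny, and the generic fibres of $F_1$ and $F_2$ have the same height $e$.

\medskip

Let $G_i$ be the $p$-divisible group over $S$ with $G_i[p^r]=\Spec\, S[[x]]/([p^r](x))$. The connected part $G_{i,K}^0$ of its generic fibre is the $p$-divisible group of $F_{i,K}$. Put $M_i^\dagger:=\DD(G_i)\otimes\calE^\dagger$ and $N_i:=\DD(G^0_{i,K})[1/p]$. There is a surjection
$$\pi_i:M_i^\dagger\otimes\calE\to N_i$$
whose kernel has slope $0$, while $N_i$ has rank $e$ and slope $1/e$. The map $\DD(f):N_2\to N_1$ is an isomorphism. Consider
$$P^\dagger:=\{(a,b)\in M_1^\dagger\oplus M_2^\dagger\ |\ \pi_1(a)=\DD(f)(\pi_2(b))\}.$$
This is the kernel of an $\calE^\dagger$-linear map $M_1^\dagger\oplus M_2^\dagger\to N_1$ commuting with $\varphi$ and $\nabla$, so it is a $(\varphi,\nabla)$-submodule. The largest slope of $M_1^\dagger\oplus M_2^\dagger$ is $1/e$, with multiplicity $2e>\rk(N_1)$. Thus $P^\dagger\neq0$ by Lemma \ref{rank:l}.

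\medskip

Since $\pi_i\neq0$, the module $P^\dagger$ does not contain $M_i^\dagger$. By Lemma \ref{irr:l}, it meets both summands trivially and projects isomorphically onto both. It is therefore the graph of an isomorphism $\beta:M_2^\dagger\iso M_1^\dagger$ such that $\pi_1\circ\beta=\DD(f)\circ\pi_2$.

\medskip

The functor $\DD$ is fully faithful over $K$ \cite[Thm. 4.1.1]{BM90}. Hence, for $r$ large, $p^r\beta$ is induced by a homomorphism $G_{1,K}\to G_{2,K}$ whose restriction to the connected parts is $[p^r]\circ f$. By de Jong's theorem \cite[Cor. 1.2]{dJ98}, this homomorphism extends to $G_1\to G_2$. The extension corresponds to a homomorphism $F_1\to F_2$ over $S$, and its power series is $[p^r]\circ f$.
\end{proof}

\begin{theo}\label{ext:t}
Let $S$ be a normal noetherian domain of characteristic $p$ with fraction field $K$, and let $F_1,F_2$ be formal group laws over $S$ whose fibres all have finite height. For every $f\in\Hom_K(F_1,F_2)$ there is an $r\geq0$ such that $[p^r]\circ f\in S[[x]]$.
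\end{theo}
\begin{proof}
If $f\neq0$, then $f=f_0\circ\Fr^b$ for some $b$ and some isomorphism $f_0:F_1^{(p^b)}\iso F_2$ over $K$. Choose a non-zero $v\in S$ such that $F_1$ and $F_2$ have exact height over $S[1/v]$. By (F1) and normality, $f_0$ is defined over $S[1/v]$. Only finitely many primes of height one contain $v$, and Proposition \ref{dvr:p} applies to each of them. So for $r$ large, the coefficients of $[p^r]\circ f$ are integral at every prime of height one, and they lie in $S$.
\end{proof}

\begin{rema}\label{V:r}
One cannot always take $r=0$. In the notation of §\ref{spectra:ss}, the isomorphism $V^{-1}:F_A\iso F_A^{(q)}$ has leading coefficient $u_h^{-1}\notin\calO$. This defect is the source of the factor $\Z_{\geq0}$ in Theorem \ref{i-main:t}.
\end{rema}

\section{Main theorem}\label{main:s}

\subsection{Maps modulo \texorpdfstring{$I$}{I}}\label{red:ss}
We first classify the couples $(\rho,\alpha)$ which can occur as reductions. No continuity is assumed on $\rho$.

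\begin{lemm}\label{cont:l}
Every ring homomorphism $\rho:A\to A'$ restricts to a local homomorphism $\calO\to\calO'$. If $\rho$ is an isomorphism, then $\rho(\calO)=\calO'$ and $\rho$ preserves $\ord$.
\end{lemm}
\begin{proof}
We have $A'^\times=u_h^\Z\times\calO'^\times$. The group $k^\times$ is torsion and the group $1+\frm$ is $\ell$-divisible for every prime $\ell\neq p$, so both are sent to $\calO'^\times$. Hence $\rho(\calO)\subseteq\calO'$. The image of $\calO\to\calO'\to k'$ is a subring of an algebraic extension of $\F_p$, so it is a field. Thus $\rho$ is local. If $\rho$ is an isomorphism, the same applies to $\rho^{-1}$, and $(u_h)$ is preserved because it is the only prime of height one which generates the unit ideal of $A$.
\end{proof}

\begin{lemm}\label{isog:l}
Let $\gamma:F_\calO\to F_1$ be a homomorphism of formal groups over $\calO$ with non-zero special fibre. Then $\gamma=\iota\circ\Fr^b\circ[p^a]$ for some $a,b\geq0$ and some isomorphism $\iota:F^{(p^b)}_\calO\iso F_1$ over $\calO$.
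\end{lemm}
\begin{proof}
Let $K$ be the fraction field of $\calO$ and let $H$ be the finite flat kernel of $\gamma$. We argue by induction on the order of $H$. If $H_K$ is supported at the origin, the Weierstrass polynomial of $\gamma$ is $x^{p^b}$ for some $b$. Then $H=\ker(\Fr^b)$ and we conclude by (F2).

\medskip

Otherwise, $H_K$ has a geometric point of order $p$. Write $[p](x)=x^qw(x)$ in $\calO[[x]]$. Since $w(0)=u_h$, the local ring $\calO[[x]]/(w)$ is regular, hence a domain. It is free of rank $p^n-q$ over $\calO$. The complement of the identity component in $F_\calO[p]_K$ is thus the spectrum of a field of degree $p^n-q$ over $K$. As $H_K$ meets this scheme, it contains it. The order of $H_K\cap F_\calO[p]_K$ is then greater than $p^n-q\geq p^{n-1}$, so it is $p^n$. By flatness, $F_\calO[p]\subseteq H$. Therefore $\gamma$ factors through $[p]$, and the inductive hypothesis applies.
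\end{proof}

A morphism of pairs $g$ induces a local homomorphism $\rho_g:\calO\to\calO'$ and an isomorphism $\alpha_g:\rho_g^*F_\calO\iso F'_{\calO'}$. After inverting $u_h$, these give the reduction of $L(g)$.

\begin{prop}\label{red:p}
Let $\rho:A\to A'$ be a ring homomorphism and $\alpha:\rho^*F_A\iso F'_{A'}$ an isomorphism. There exist a unique morphism of pairs $g$ and a unique $j\geq0$ such that
$$\rho=\sigma^j\circ\rho_g\qquad\text{and}\qquad\alpha=V_j\circ(\sigma^j)^*\alpha_g.$$
In particular, $n=n'$.
\end{prop}
\begin{proof}
By Lemma \ref{cont:l}, the formal group $F_1:=\rho^*F_\calO$ is defined over $\calO'$, and its fibres have height at most $n$. By Theorem \ref{ext:t}, there is an $r$ such that $\gamma:=\alpha^{-1}\circ[p^r]$ and $[p^r]\circ\alpha$ are defined over $\calO'$. Their composition is $[p^{2r}]$, so $\gamma$ has non-zero special fibre. Lemma \ref{isog:l}, applied to $F'$, gives
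$$\alpha^{-1}\circ[p^r]=\iota\circ\Fr^b\circ[p^a],$$
where $\iota$ is an isomorphism over $\calO'$. Comparing the orders of vanishing of these power series over $A'$, we get $b=hj$ with $j:=r-a$. Thus $j\geq 0$ and $\alpha=V_j\circ\iota^{-1}$.

\medskip

Since $k'$ is perfect, the map induced by $\rho$ on the residue fields is $\sigma^j\circ\tau$ for a unique $\tau:k\to k'$. Similarly, the special fibre of $\iota^{-1}$ is the pullback by $\sigma^j$ of a unique isomorphism $\tau^*\Gamma\iso\Gamma'$. This defines $g$. Each of the couples $(\rho,\iota^{-1})$ and $(\sigma^j\rho_g,(\sigma^j)^*\alpha_g)$ exhibits $(\sigma^j)^*F'_{\calO'}$ as a pullback of the universal deformation $F$, and the two agree on the special fibre. By the Lubin--Tate theorem they are equal, which proves existence.

\medskip

For uniqueness, $j$ is determined by the equality $\ord(\rho(u_h))=q^j$. Then $\rho_g$ and $\alpha_g$ are determined because $\sigma$ is injective, and $g$ is their special fibre.
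\end{proof}

\subsection{Oriented deformation rings}\label{or:ss}
Let $G$ be a $p$-divisible group over $A$, given as an extension of an étale group with Tate module $T$ by $F_A[p^\infty]$. A derivation $\partial:A\to J$ defines a deformation of $G$ over $A\oplus J$, by pullback along $x\mapsto x+\partial x$. Its connected part is constant by (F1). So (F4) gives a Kodaira--Spencer map
$$\KS_G:\omega_F\otimes T_A\to\Omega_A.$$

\begin{defi}
We say that $G$ is \textit{versal} if $\KS_G$ is an isomorphism.
\end{defi}

\begin{exam}\label{LT:e}
Let $G_\calO$ be the $p$-divisible group of height $n$ attached to $F_\calO$, and let $G_A$ be its restriction to $A$. Since $\calO$ is a quotient of the universal deformation ring, the Kodaira--Spencer map $\omega_{G_\calO}\otimes\omega_{G_\calO^\vee}\to\Omega^1_{\calO/\F_p}$ is surjective modulo $\frm$, hence surjective. Therefore $\KS_{G_A}$ is a surjection between projective modules of rank $n-h$, and $G_A$ is versal.
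\end{exam}

The ring $A$ is noetherian and $F$-finite, and a versal group is nonstationary in the sense of \cite[§3]{Lur18}. We may thus use the following result.

\begin{theo}[Lurie, {\cite[Thms. 3.4.1 and 6.0.3]{Lur18}}]\label{Lurie:t}
For every versal $G$ there is an $\Einf$-ring $B_G$ with the following properties.
\begin{itemize}
\item[(i)] It is even and weakly periodic. The ring $\pi_0B_G$ is the classical universal deformation ring of $G$. It is noetherian, it surjects onto $A$, and it is complete with respect to the kernel. The formal group of $B_G$ is the identity component of the universal deformation.
\item[(ii)] Let $C$ be an $\Einf$-ring which is complete with respect to a finitely generated ideal $J\subseteq\pi_0C$ containing $p$. An oriented $p$-divisible group $\mathbf{H}$ over $C$, together with a homomorphism $\rho:A\to\pi_0C/J$ and an isomorphism $\rho^*G\simeq\mathbf{H}_{\pi_0C/J}$, is the pullback of a universal such object $\bG$ along an $\Einf$-map $B_G\to C$.
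\end{itemize}
\end{theo}

Since $\mathrm{Pic}(A)=0$, the spectrum $B_G$ is even periodic. The same construction applied to $\Gamma[p^\infty]$ over $k$ gives $E$ \cite[§§5--6]{Lur18}. In particular, $E$ carries an oriented $p$-divisible group.

\begin{prop}\label{form:p}
For every versal $G$, there is an equivalence of homotopy ring spectra $B_G\simeq L$ which is the identity on $A$ and on $F_A$. For $G=G_A$, it can be chosen to be an $\Einf$-equivalence.
\end{prop}
\begin{proof}
Put $R:=\pi_0B_G$ and let $J$ be the kernel of $R\to A$. Let $I_R=(p,v_1,\dots,v_{h-1})\subseteq J$ be the ideal of the locus of height at least $h$. We claim that $I_R=J$. Put $J_0:=J/(I_R+J^2)$. Since $A$ is formally smooth over $\F_p$, we may write $R/(I_R+J^2)=A\oplus J_0$. Over this ring, the connected part of the universal deformation has exact height $h$, so it is constant. By versality, the whole deformation becomes constant once the splitting is changed by a suitable derivation. By universality, the surjection $R\to A\oplus J_0$ then factors through $A$. Thus $J_0=0$, and the claim follows from Nakayama's lemma.

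\medskip

Applying (F4) to the rings $\pi_0L/I^r$ in succession, we lift $G$ to $\pi_0L$ with connected part given by $F$. Any such lift defines a homomorphism $\theta:R\to\pi_0L$ which respects the formal groups and induces the identity of $A$. The images of $p,v_1,\dots,v_{h-1}$ generate $I$, which is also generated by a regular sequence of length $h$. Hence the composition
$$A[X_0,\dots,X_{h-1}]\twoheadrightarrow\mathrm{gr}_J(R)\to\mathrm{gr}_I(\pi_0L)$$
is an isomorphism. So $\mathrm{gr}(\theta)$ is an isomorphism, and by completeness so is $\theta$. It follows that $B_G$ is Landweber exact and equivalent to $L$ as a homotopy ring spectrum.

\medskip

If $G=G_A$, the oriented $p$-divisible group of $E$ gives an oriented lift of $G$ to $L$. The corresponding $\theta$ is induced by an $\Einf$-map, by Theorem \ref{Lurie:t}.(ii).
\end{proof}

We identify $L$ with $B_{G_A}$. Thanks to the proposition, ring maps between the spectra $B_G$ also have reductions.

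\begin{cons}\label{Psi:c}
Let $G$ be versal. The connected--étale sequence of $G$ lifts to a sequence $0\to\bG^0\to\bG\xrightarrow{\pi}\bG^\et\to0$ over $B_G$ \cite[§2.5]{Lur18}. Let
$$\bG^{[p]}:=\bG\times_{\pi,\bG^\et,[p]}\bG^\et$$
be the pullback of this extension along $[p]$. It has the same identity component as $\bG$, so it is oriented. Over $A$, the homomorphism $([p],\pi):G\to G^{[p]}$ is $[p]$ on the connected parts and the identity on the étale quotients. It is thus an isogeny with kernel $F_A[p]=\ker(\Fr^h)$, and it induces an isomorphism $\sigma^*G\iso G^{[p]}$. By Theorem \ref{Lurie:t}.(ii), we obtain an $\Einf$-map
$$\Psi:B_G\to B_G\qquad\text{with}\qquad\Psi^*\bG\simeq\bG^{[p]}.$$
By construction, the reduction of $\Psi$ is $(\sigma,V)$. The reduction of $\Psi^j$ is therefore $(\sigma^j,V_j)$.
\end{cons}

\subsection{Power operations and proof of Theorem \ref{i-main:t}}\label{power:ss}
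The next argument adapts the classical proof that a map of $\delta$-rings into a ring of Witt vectors is determined modulo $p$. For targets with perfect residue ring, compare the cofreeness theorem of \cite[§3]{BSY22}.

\begin{prop}\label{uniq:p}
Let $G$ and $G'$ be versal groups over $A$ and $A'$. Two $\Hinf$-maps $f_1,f_2:B_G\to B_{G'}$ with the same reduction are homotopic.
\end{prop}
\begin{proof}
Let $E_h$ be the $E$-theory of the Honda formal group $\Gamma_h$ over $\F_q$, for which $[p]=\Fr^h$. Let $\frn$ be the maximal ideal of $\pi_0E_h$. The ring $\pi_0(E_h\wedge B_G)$ classifies the isomorphisms between the formal groups of the two factors. It is flat over $\pi_0E_h$ and over $\pi_0B_G$, and $\frn$ and $I$ generate the same ideal in it. Its $\frn$-adic completion is
$$C:=\pi_0L_{K(h)}(E_h\wedge B_G).$$
By (F1), the quotient $C/\frn C$ is faithfully flat and ind-étale over $A$, so it is reduced. We define $C'$ in the same way. The maps $f_i$ induce homomorphisms of $\pi_0E_h$-algebras $\tilde f_i:C\to C'$, which agree modulo $\frn$ by assumption.

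\medskip

By \cite[Thms. A and B]{Rez09}, deformations of powers of the Frobenius of $\Gamma_h$ act on $\pi_0$ of every $K(h)$-local commutative $E_h$-algebra, and in characteristic $p$ the Frobenius isogeny acts as the relative Frobenius. The endomorphism $[p]$ of the universal deformation of $\Gamma_h$ is a deformation of $\Fr^h$. It therefore gives $\pi_0E_h$-algebra endomorphisms $\psi$ of $C$ and of $C'$ such that
$$\psi(x)\equiv x^q\pmod{\frn}.$$
The operation $\psi$ is obtained from the $q$-th total power operation by applying a fixed homomorphism $E_h^0(B\Sigma_q)\to\pi_0E_h$. Since the maps $L_{K(h)}(\id\wedge f_i)$ are $\Hinf$-maps, $\psi$ commutes with $\tilde f_1$ and $\tilde f_2$.

\medskip

Suppose that $\delta:=\tilde f_1-\tilde f_2$ has image in $\frn^rC'$ for some $r\geq1$, and let $x\in C$. As $p\in\frn$, the element $\delta(x^q)=\tilde f_1(x)^q-\tilde f_2(x)^q$ lies in $\frn^{r+1}C'$. Since $\delta$ is $\pi_0E_h$-linear, we deduce that
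$$\psi(\delta(x))=\delta(\psi(x))\in\frn^{r+1}C'.$$
By flatness, $\frn^rC'/\frn^{r+1}C'=(\frn^r/\frn^{r+1})\otimes_{\F_q}C'/\frn C'$. On this module $\psi$ acts as $\id\otimes\sigma$, which is injective because $C'/\frn C'$ is reduced. Hence $\delta(x)\in\frn^{r+1}C'$, and by induction $\delta=0$.

\medskip

The map $\pi_0B_{G'}\to C'$ is injective, being faithfully flat modulo each power of $I$. So $f_1$ and $f_2$ agree on $\pi_0$. They also induce the same isomorphism of formal groups, since $\tilde f_1$ and $\tilde f_2$ have the same effect on the tautological isomorphism over $C$. By §\ref{spectra:ss}, they are homotopic.
\end{proof}

\begin{coro}\label{comm:c}
Every $\Hinf$-map $f:B_G\to B_{G'}$ satisfies $f\circ\Psi\simeq\Psi\circ f$.
\end{coro}
\begin{proof}
Both sides have the same reduction, because $\sigma$ and $V$ are natural.
\end{proof}

\begin{theo}\label{main:t}
Every $\Hinf$-map $L\to L'$ is homotopic to $\Psi^j\circ L(g)$ for a unique morphism of pairs $g$ and a unique $j\geq0$. If $n\neq n'$, there is no ring map $L\to L'$.
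\end{theo}
\begin{proof}
Let $f:L\to L'$ be a ring map. By Proposition \ref{red:p} and Construction \ref{Psi:c}, we have $n=n'$, and there is a unique $(g,j)$ such that $f$ and the $\Einf$-map $\Psi^j\circ L(g)$ have the same reduction. If $f$ is an $\Hinf$-map, the two are homotopic by Proposition \ref{uniq:p}.
\end{proof}

\begin{rema}
Compatibility with power operations is essential. By (F4), the group $G_A$ has infinitely many lifts to $\pi_0L$ with connected part $F$. By the proof of Proposition \ref{form:p}, they give distinct ring automorphisms of $L$ with trivial reduction. Some restriction on the fields is needed as well. If $n>n'>h$, the chromatic Nullstellensatz \cite{BSY22} gives an $\Einf$-map from $E$ to an $E$-theory of height $n'$ over a large algebraically closed field, and this map can be localised.
\end{rema}

\section{Applications}\label{apps:s}

\subsection{Equivalences}

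\begin{coro}\label{aut:c}
If $L$ and $L'$ are equivalent as homotopy ring spectra, the pairs $(k,\Gamma)$ and $(k',\Gamma')$ are isomorphic. Every $\Hinf$-equivalence $L\iso L'$ is homotopic to the localisation of an $\Einf$-equivalence $E\iso E'$, unique up to homotopy. In particular, $\Aut_{\Hinf}(L)=\Aut(k,\Gamma)$.
\end{coro}
\begin{proof}
Let $(\rho,\alpha)$ be the reduction of an equivalence, and let $(g,j)$ be as in Proposition \ref{red:p}. By Lemma \ref{cont:l}, the map $\rho$ preserves $\ord$ and induces an isomorphism $k\iso k'$. Thus $j=0$ and $g$ is an isomorphism. The remaining assertions follow from Theorem \ref{main:t} and the Goerss--Hopkins--Miller theorem.
\end{proof}

\subsection{Exotic \texorpdfstring{$\Einf$}{E-infinity}-structures}
By Proposition \ref{form:p}, every versal group puts an $\Einf$-structure on the homotopy ring spectrum $L$. To tell these structures apart, we attach an integer to each of them.

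\begin{cons}\label{nu:c}
Let $G$ be versal and put $R:=\pi_0B_G$. For an $R$-module $J$ killed by some $I^r$, let $\Der^0(R,J)$ be the set of derivations $\partial:R\to J$ such that the pullback of the formal group along $R\to R/I^r\oplus J$, $x\mapsto x+\partial x$, is the constant deformation. By the universal property of $R$ and (F4),
$$\Der^0(R,J)=\Hom_R(\Omega_G,J),\qquad\text{where}\quad\Omega_G:=\omega_F\otimes T_R\quad\text{and}\quad T_R:=\varprojlim_r T_{R/I^r}.$$
The left hand side only depends on the ring spectrum, so the finite projective module $\Omega_G$ is functorial for ring maps. The isomorphism $\KS_G$ identifies $\Omega_G/I\Omega_G$ with $\Omega_A$. It is dual to the inclusion $\Der(A,J)\subseteq\Der^0(R,J)$ for $A$-modules $J$, so it is compatible with this functoriality.

\medskip

Let $d\Psi$ be the semi-linear endomorphism of $\Omega_G$ induced by $\Psi$. The derivation $\partial\circ\Psi$ classifies the deformation of $\Psi^*\bG=\bG^{[p]}$ along $\partial$. This deformation is obtained from the one of $\bG$ by pullback along $[p]:\bG^\et\to\bG^\et$, which multiplies its class by $p$. Therefore
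$$d\Psi=p\,\Theta,$$
where $\Theta$ is the semi-linear map induced by the isomorphisms $\Psi^*\bG^0\simeq\bG^0$ and $\Psi^*\bG^\et\simeq\bG^\et$. As $R$ has no $p$-torsion, $\Theta$ is determined by $\Psi$. Modulo $I$, it induces a $\sigma$-linear endomorphism of $\det\Omega_A$ with bijective linearisation. Put $du:=du_h\wedge\dots\wedge du_{n-1}$ and write $\Theta(du)=\vartheta\,du$ with $\vartheta\in A^\times$. We define
$$\nu(G):=\ord(\vartheta).$$
\end{cons}

\begin{lemm}\label{inv:l}
If $G$ and $G'$ are versal groups over $A$ such that $B_G$ and $B_{G'}$ are equivalent as $\Hinf$-rings, then $\nu(G)=\nu(G')$.
\end{lemm}
\begin{proof}
By Corollary \ref{comm:c}, an equivalence commutes with $\Psi$, hence with $\Theta$. By Lemma \ref{cont:l}, the induced automorphism of $A$ preserves $\ord$ and $\calO$. It thus multiplies $du$ by a unit of $\calO$, which does not affect $\ord(\vartheta)$.
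\end{proof}

We now construct versal groups with prescribed Kodaira--Spencer map. If $h\geq2$, let $\Lambda$ be the constant sheaf $\Z_p$. If $h=1$, let $\Lambda$ be the lisse $\Z_p$-sheaf of rank one with $F_A[p^\infty]=\Lambda\otimes\mu_{p^\infty}$. Put $H:=\Lambda^{-1}\otimes F_A[p^\infty]$ and fix a basis of $\omega_H=\omega_F\otimes\Lambda_A$. If $\xi$ is an extension of $\Q_p/\Z_p$ by $H$, the Kodaira--Spencer map of $\Lambda\otimes\xi$ is then an element $\KS(\xi)\in\Omega_A$. For $x\in A^\times$, write $Dx:=dx$ if $h\geq2$ and $Dx:=dx/x$ if $h=1$.

\begin{lemm}\label{KS:l}
There is a unit $c\in A^\times$ such that for every $x\in A^\times$ there exists an extension $\xi_x$ of $\Q_p/\Z_p$ by $H$ with $\KS(\xi_x)=c\,Dx$.
\end{lemm}
\begin{proof}
Put $N:=H[p]/\ker(\Fr^{h-1})$. If $h=1$, then $N=\mu_p$. If $h\geq2$, each quotient $\ker(\Fr^{i+1})/\ker(\Fr^i)$ in $H$ is a group of height one whose Lie algebra is free of rank one with zero $p$-operation. It is thus isomorphic to $\alpha_p$, and we fix an isomorphism $N\simeq\alpha_p$. In both cases, the equation $t^p=x$ defines an $N$-torsor over $A$.

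\medskip

This torsor lifts to a system of $H[p^r]$-torsors which is compatible under $[p]$. For $h=1$, take the equations $t^{p^r}=x$. For $h\geq2$, the obstructions vanish because $H^2_{\mathrm{fppf}}(A,\alpha_p)=0$. Such a system defines an extension $\xi_x$ of $\Q_p/\Z_p$ by $H$.

\medskip

Let $s:A\to\kappa$ be a geometric point, let $\partial:A\to\kappa$ be a derivation, and pull back along $s+\epsilon\partial:A\to\kappa[\epsilon]$. By (F1), the group $H$ becomes constant. Over $\kappa$ every extension of $\Q_p/\Z_p$ by $H$ splits uniquely, so by (F4) the extensions over $\kappa[\epsilon]$ form a $\kappa$-line. The pullback of $\xi_x$ has coordinate $\langle\KS(\xi_x),\partial\rangle$ on this line. Taking the associated $N$-torsor gives a map from the line to $H^1_{\mathrm{fppf}}(\kappa[\epsilon],N)\simeq\kappa$. It is linear, since it commutes with the substitutions $\epsilon\mapsto a\epsilon$. It does not depend on $\partial$, since automorphisms of $N$ which are trivial modulo $\epsilon$ act trivially on this $H^1$. It sends the pullback of $\xi_x$ to $\langle Dx,\partial\rangle$.

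\medskip

This linear map is non-zero. Indeed, for a non-zero point $y\in H(\kappa[\epsilon])$, consider the extension given by the torsors $[p^r]^{-1}(y)$. As a scheme, its $N$-torsor is defined by an equation $t^p=a\epsilon$ with $a\neq0$, so it has no section. We conclude that there is a $c_s\in\kappa^\times$ such that
$$\langle\KS(\xi_x),\partial\rangle=c_s\langle Dx,\partial\rangle$$
for all $x$ and $\partial$. For $x=u_h$, the form $Dx$ is part of a basis of $\Omega_A$. Hence $c_s=s(c)$ for an element $c\in A$ which does not depend on $s$, and $c$ is a unit. Since $A$ is reduced, the result follows.
\end{proof}

\begin{theo}\label{exotic:t}
There are infinitely many $\Einf$-rings which are equivalent to $L$ as homotopy ring spectra and pairwise inequivalent as $\Hinf$-rings.
\end{theo}
\begin{proof}
Let $m$ be a positive integer prime to $p$. Put $x_h:=1+u_h^m$, and $x_i:=1+u_i$ for $h<i<n$. The extensions $\Lambda\otimes\xi_{x_i}$ assemble to an extension $G_m$ of $(\Lambda\otimes\Q_p/\Z_p)^{n-h}$ by $F_A[p^\infty]$. The Tate module $T=\Lambda^{n-h}$ does not depend on $m$. Let $e$ be the basis of $\det(\omega_F\otimes T_A)$ induced by the chosen basis of $\omega_H$. By Lemma \ref{KS:l},
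$$\det(\KS_{G_m})(e)=a_m\,du\qquad\text{with}\qquad a_m\in c^{\,n-h}\,u_h^{m-1}\,\calO^\times.$$
Thus $G_m$ is versal. By Proposition \ref{form:p}, the $\Einf$-ring $B_{G_m}$ is equivalent to $L$ as a homotopy ring spectrum.

\medskip

On $\omega_F\otimes T_A$, the map $\Theta$ is induced by $V$ and by the canonical isomorphism $\sigma^*T\simeq T$. Hence $\Theta(e)=\vartheta_0e$ for a unit $\vartheta_0\in A^\times$ which does not depend on $m$. Since $\Theta$ is $\sigma$-linear, we get $\Theta(du)=a_m^{1-q}\vartheta_0\,du$. Therefore
$$\nu(G_m)=\nu(G_1)-(q-1)(m-1).$$
These integers are pairwise distinct, and we conclude by Lemma \ref{inv:l}.
\end{proof}

\end{document}
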